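\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\eff}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill\dag\par\medskip}

\title{Tameness from Propositional Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boney's theorem that an AEC with $LS(K)$ below a strongly compact cardinal $\kappa$ is $<\kappa$-tame and $<\kappa$-type short. Two Galois types are equal exactly when a certain system of conditions has a solution. Each condition involves at most three unknowns, and each unknown has at most $2^{LS(K)}$ possible values, so propositional compactness applies. The proof uses no presentation theorem, ultraproduct, or monster model, and does not assume amalgamation. The same system gives the corresponding results for measurable and weakly compact cardinals.
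\end{abstract}

\maketitle

\section{Introduction}

Abstract Elementary Classes (AECs), due to Shelah \cite{sh88}, are a setting for model theory with no formulas and, in general, no compactness theorem. Much of the subject has been guided by Shelah's conjecture that an AEC categorical in one large enough cardinal is categorical in all large enough cardinals. Building on \cite{sh394}, Grossberg and VanDieren \cite{gv1,gv3} singled out \emph{tameness}, the property that distinct Galois types already differ over a small model. They used it, in classes with a monster model, to transfer categoricity upward from a successor. Boney then showed that large cardinals supply tameness. The main theorem of his paper is the following.

\begin{theorem}[\cite{boney}]\label{intro}
Suppose $\kappa$ is strongly compact and $K$ is an AEC with $LS(K)<\kappa$. Then $K$ is fully $<\kappa$-tame and fully $<\kappa$-type short.
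\end{theorem}

Our purpose is to give a simpler proof. We prove the complete statement \cite[Theorem 4.5]{boney}, which also covers the models of an $L_{\kappa,\omega}$-theory of any size, and we drop its hypotheses of amalgamation, joint embedding, and no maximal models. This is Theorem \ref{main} below.

The earlier proofs known to us first show that $K$ as a whole is accessible to the large cardinal, either by axiomatizing it in an infinitary logic or by closing it under ultraproducts. Boney uses Shelah's Presentation Theorem to prove a \L o\'s Theorem for AECs, and then averages automorphisms. Shelah \cite[\S1]{sh932} independently obtains closure under complete ultraproducts and locality of types along chains. Lieberman and Rosick\'y \cite{lr} derive tameness from the theorem of Makkai and Par\'e \cite[\S5.5]{mp} on powerful images of accessible functors. That route, refined in \cite{btr,bl}, passes through an infinitary axiomatization of an accessible category. Baldwin and Boney \cite{bb} handle the related problem of transferring amalgamation, both by ultraproducts and by presentation theorems.

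This first step can be skipped. Suppose we want to amalgamate $N$ and $N'$ so as to identify certain pairs of elements. Write $N$ and $N'$ as directed unions of models $N_u$ and $N'_u$ of size at most $\lambda=LS(K)$, indexed by finite sets $u$. An amalgam can be cut into a compatible system of amalgams of $N_u$ and $N'_u$, each living on a subset of $\lambda$. Conversely, the direct limit of such a system is an amalgam. Each model and each map in the system is one of at most $2^\lambda$ possibilities, and each requirement concerns only finitely many of them. So finding an amalgam is a problem of the same kind as coloring a graph, and compactness solves it in the same way.

That last step is the classical argument of Rado \cite{rado} and de Bruijn and Erd\H{o}s \cite{dbe}, with $\kappa$ in place of $\omega$. Systems of small submodels indexed by finite sets come from the proof of the Presentation Theorem \cite{sh88}, and the bound $2^\lambda$ on small configurations is used there and in \cite{bb}. Two further devices are taken from \cite{boney}: treating the domain of a type as part of the tuple (Theorem 3.5 there), and fixing the length of a chain of amalgams (Theorem 5.4 there). What we add is the application of compactness directly to the system of small amalgams.

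Section \ref{prelim} collects the definitions. Section \ref{tamesec} restates equality of types in a convenient form. Section \ref{sc} contains the proof of the main theorem, and Sections \ref{meas} and \ref{wc} read off the measurable and weakly compact cases. Section \ref{concl} compares the argument with the original.

\section{Preliminaries}\label{prelim}

General references for AECs are \cite{baldwin,shbook}. Languages are finitary and structures are nonempty. We write $|M|$ for the universe of $M$ and $\|M\|$ for its cardinality.

\begin{defin}
An \emph{AEC} is a class $K$ of $L$-structures with a partial order $\prec$ that refines the substructure relation, both closed under isomorphism, satisfying the following.
\begin{enumerate}
\item \emph{(Coherence)} If $M_0,M_1\prec N$ and $M_0\subseteq M_1$, then $M_0\prec M_1$.
\item \emph{(Chains)} The union of a continuous $\prec$-increasing chain is in $K$ and is a $\prec$-extension of each member. If every member is $\prec N$, then so is the union.
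\item \emph{(L\"owenheim--Skolem)} There is a cardinal $\lambda\geq|L|+\aleph_0$ such that every $A\subseteq|N|$, for $N\in K$, is contained in some $M\prec N$ with $\|M\|\leq|A|+\lambda$. The least one is $LS(K)$.
\end{enumerate}
A \emph{$K$-embedding} $f:M\to N$ is an isomorphism from $M$ onto some $f(M)\prec N$.
\end{defin}

We need one textbook fact about AECs, whose proof we recall.

\begin{fact}\label{limits}
The direct limit $P$ of a directed system $\seq{P_u:u\in D}$ of $K$-embeddings is in $K$, and the canonical maps $P_u\to P$ are $K$-embeddings. Any compatible family of $K$-embeddings $P_u\to Q$ induces a $K$-embedding $P\to Q$.
\end{fact}

\begin{pf}
After identifying each $P_u$ with its image in $P$, the claim is that both parts of the chain axiom hold for directed unions. Induct on $|D|$. A finite $D$ has a greatest element. An infinite $D$ is the union of a continuous increasing chain of directed subsets of smaller cardinality. By induction, the unions over these subsets form a continuous $\prec$-increasing chain, whose members are $\prec Q$ if every $P_u$ is. Now apply the chain axiom.
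\end{pf}

\begin{defin}
Consider triples $(\ba,M,N)$ with $M\prec N$ and $\ba=\seq{a_i:i\in I}$ a sequence from $N$. Write $(\ba,M,N)\sim_{AT}(\bb,M,N')$ if there are $K$-embeddings $f:N\to Q$ and $g:N'\to Q$ that agree on $M$ and satisfy $f(a_i)=g(b_i)$ for all $i\in I$. The \emph{Galois type} $tp(\ba/M,N)$ is the class of $(\ba,M,N)$ under the transitive closure of $\sim_{AT}$, and $S^I(M)$ is the collection of these types. For $p=tp(\ba/M,N)$, $I_0\subseteq I$, and $M_0\prec M$, set
$$p^{I_0}\rest M_0=tp(\seq{a_i:i\in I_0}/M_0,N).$$
\end{defin}

By the L\"owenheim--Skolem axiom, nothing changes if we require $\|N\|\leq\|M\|+|I|+LS(K)$ in all triples. When $K$ has a monster model, the types over $M$ are the orbits under the automorphisms that fix $M$ pointwise.

\begin{defin}[\cite{boney}]
$K$ is \emph{essentially below $\kappa$} if either
\begin{enumerate}
\item[(a)] $LS(K)<\kappa$; or
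\item[(b)] $K=(\mathrm{Mod}\,T,\prec_\eff)$, where $\eff$ is a fragment of $L_{\kappa,\omega}$ and $T\subseteq\eff$ is a theory.
\end{enumerate}
\end{defin}

In (b) there is no bound on the size of $T$ or $\eff$.

\section{Tameness and type shortness}\label{tamesec}

Let $P_\kappa I$ be the set of subsets of $I$ of size $<\kappa$, and let $P^*_\kappa M=\{M_0\prec M:\|M_0\|<\kappa\}$.

\begin{defin}
$K$ is \emph{fully $<\kappa$-tame} if, for all $M$ and $I$, distinct types in $S^I(M)$ have distinct restrictions to some $M_0\in P^*_\kappa M$. It is \emph{fully $<\kappa$-type short} if they always have distinct restrictions to some $I_0\in P_\kappa I$.
\end{defin}

Both properties concern identifying pairs of elements, and the next definition lets us treat them together.

\begin{defin}
A \emph{zigzag} of length $n\geq1$ from $N$ to $N'$ is a diagram of $K$-embeddings
$$N=P_0\longrightarrow P_1\longleftarrow P_2\longrightarrow\cdots\longrightarrow P_{2n-1}\longleftarrow P_{2n}=N'.$$
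The models $P_1,\dots,P_{2n-1}$ are \emph{inner}. A \emph{thread} is a sequence of elements $x_k\in P_k$, for $k\leq 2n$, such that each arrow $P_k\to P_\ell$ sends $x_k$ to $x_\ell$. The zigzag \emph{links} the pair $(x,y)$ if it has a thread with $x_0=x$ and $x_{2n}=y$.

A set $R\subseteq|N|\times|N'|$ is \emph{$n$-linked} if a single zigzag of length $n$ links every pair in $R$. It is \emph{linked} if it is $n$-linked for some $n$.
\end{defin}

A zigzag of length $1$ is just a pair of embeddings into a common model. A reader willing to assume amalgamation, so that $\sim_{AT}$ is transitive, can take $n=1$ throughout.

\begin{lemma}\label{types}
Suppose $M\prec N,N'$, and $\ba$ and $\bb$ are $I$-sequences from $N$ and $N'$. Then $tp(\ba/M,N)=tp(\bb/M,N')$ iff the set
$$R(M,I)=\{(m,m):m\in|M|\}\cup\{(a_i,b_i):i\in I\}$$
is linked.
\end{lemma}

\begin{pf}
A chain of $n$ instances of $\sim_{AT}$ is a zigzag of length $n$ that links $R(M,I)$.

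Conversely, take a zigzag that links $R(M,I)$, and let $\seq{e_k(m):k\leq2n}$ be a thread from $m$ to $m$ for each $m\in|M|$. The maps $e_0$ and $e_{2n}$ are inclusions. By induction on $k$, each $e_k:M\to P_k$ is a $K$-embedding: across a forward arrow we compose, and across a backward arrow $g$ we have $e_{k+1}=g^{-1}\circ e_k$ and use coherence. Rename the inner models so that every $e_k$ is an inclusion. The threads from $a_i$ to $b_i$ now give a chain of $n$ instances of $\sim_{AT}$.
\end{pf}

\section{Strongly Compact}\label{sc}

We use the logical form of the large cardinal axiom.

\begin{defin}
An uncountable cardinal $\kappa$ is \emph{strongly compact} if an $L_{\kappa,\omega}$-theory, in any language, is satisfiable whenever all of its subsets of size $<\kappa$ are.
\end{defin}

Such a cardinal is strongly inaccessible; see \cite[\S4]{kanamori}.

\begin{theorem}\label{main}
Suppose $\kappa$ is strongly compact and $K$ is an AEC essentially below $\kappa$. Let $M\in K$ and $p,q\in S^I(M)$. If
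$$p^{I_0}\rest M_0=q^{I_0}\rest M_0\quad\text{for all }I_0\in P_\kappa I\text{ and }M_0\in P^*_{\kappa+LS(K)^+}M,$$
then $p=q$.
\end{theorem}

When $LS(K)<\kappa$ we have $\kappa+LS(K)^+=\kappa$, so this contains Theorem \ref{intro}.

We first cut zigzags into small pieces. Fix $N,N'\in K$ and $n\geq1$, and set $\lambda=LS(K)$. Let $D$ be the set of finite subsets of $|N|\times|N'|$, directed by inclusion. By recursion on $|u|$, choose $N_u\prec N$ and $N'_u\prec N'$ of size $\leq\lambda$, increasing with $u\in D$, such that $u\subseteq|N_u|\times|N'_u|$. Then $N=\bigcup_uN_u$ and $N'=\bigcup_uN'_u$.

\begin{defin}\label{grid}
A \emph{grid} consists of
\begin{itemize}
\item for each $u\in D$, a zigzag $Z_u=\seq{P^u_k:k\leq2n}$ from $N_u$ to $N'_u$, each of whose inner models has a subset of $\lambda$ as its universe; and
\item for each $u\subseteq v$ in $D$, a tuple of maps $t^{uv}=\seq{t^{uv}_k:k\leq2n}$, where $t^{uv}_0:N_u\to N_v$ and $t^{uv}_{2n}:N'_u\to N'_v$ are the inclusions,
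\end{itemize}
such that, for all $u\subseteq v\subseteq w$,
\begin{enumerate}
\item the $t^{uv}_k$ are $K$-embeddings $P^u_k\to P^v_k$ that commute with the arrows of $Z_u$ and $Z_v$; and
\item $t^{vw}_k\circ t^{uv}_k=t^{uw}_k$ for all $k$ (so each $t^{uu}_k$, being injective, is the identity).
\end{enumerate}
The grid \emph{links} a pair $r\in|N|\times|N'|$ if $Z_{\{r\}}$ links $r$.
\end{defin}

\begin{lemma}\label{gridlemma}
A set $R\subseteq|N|\times|N'|$ is $n$-linked iff some grid links every pair in $R$.
\end{lemma}

\begin{pf}
Suppose the zigzag $\seq{P_k:k\leq2n}$ links $R$, and fix a thread $\seq{x^r_k:k\leq 2n}$ for each $r\in R$. Set $P^u_0=N_u$ and $P^u_{2n}=N'_u$. For inner $k$, choose $P^u_k\prec P_k$ of size $\leq\lambda$ containing
\begin{itemize}
\item $P^v_k$ for every $v\subsetneq u$;
\item $x^r_k$ for every $r\in u\cap R$; and
\item if $k$ is odd, the images of $P^u_{k-1}$ and $P^u_{k+1}$.
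\end{itemize}
This is done by recursion on $|u|$, treating even $k$ before odd $k$. Since $u$ is finite, each step has at most $\lambda$ elements to include. By coherence, the restricted arrows and the inclusions $P^v_k\to P^u_k$ are K-embeddings. They satisfy (1) and (2), and the zigzag at $\{r\}$ contains the thread for $r$. Replacing each inner $P^u_k$ by a copy on a subset of $\lambda$ gives the grid.

Conversely, suppose a grid links $R$. For each $k$, let $P_k$ be the direct limit of the system $(P^u_k,t^{uv}_k)$, with canonical maps $t^u_k:P^u_k\to P_k$. At the ends, these limits are $N$ and $N'$ with the inclusion maps. By Fact \ref{limits}, $P_k\in K$ and each $t^u_k$ is a $K$-embedding. For $k$ even and $\ell=k\pm1$, the composites $P^u_k\to P^u_\ell\to P_\ell$ are compatible by (1), so they induce a $K$-embedding $P_k\to P_\ell$. We obtain a zigzag from $N$ to $N'$ whose arrows commute with the $t^u_k$. For $r\in R$, the maps $t^{\{r\}}_k$ carry a thread for $r$ in $Z_{\{r\}}$ to a thread for $r$ in this zigzag.
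\end{pf}

\begin{prop}\label{theory}
Suppose $\kappa$ is strongly inaccessible and $K$ is essentially below $\kappa$. Given $N,N'\in K$ and $n\geq1$, there are an $L_{\kappa,\omega}$-theory $\Sigma$ and sentences $\sigma_r$, for $r\in|N|\times|N'|$, such that for every $R\subseteq|N|\times|N'|$,
$$R\text{ is $n$-linked}\iff\Sigma_R:=\Sigma\cup\{\sigma_r:r\in R\}\text{ is satisfiable.}$$
\end{prop}

\begin{pf}
(a) Suppose $\lambda=LS(K)<\kappa$. Regard the entries $Z_u$ and $t^{uv}$ of a grid as unknowns. A value of $Z_u$ consists of finitely many $L$-structures on subsets of $\lambda$ and finitely many maps into $\lambda$, each defined on $|N_u|$, $|N'_u|$, or a subset of $\lambda$. A value of $t^{uv}$ consists of finitely many partial maps from $\lambda$ to $\lambda$, besides the two fixed inclusions. As $|L|\leq\lambda$, each unknown has at most $2^\lambda<\kappa$ possible values. Each instance of (1) or (2) is a condition on at most three unknowns, and linking $r$ is a condition on $Z_{\{r\}}$ alone.

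Take a propositional letter (an atomic sentence) $[X=e]$ for each unknown $X$ and each possible value $e$. A condition on unknowns $X_1,X_2,X_3$ is expressed by the disjunction of
$$[X_1=e_1]\wedge[X_2=e_2]\wedge[X_3=e_3]$$
over the fewer than $\kappa$ triples of values that meet it. Let $\Sigma$ say that each unknown takes exactly one value and that (1) and (2) hold. Let $\sigma_r$ say that $Z_{\{r\}}$ links $r$. The truth assignments satisfying $\Sigma_R$ are the grids that link $R$, so Lemma \ref{gridlemma} applies.

(b) Suppose $K=(\mathrm{Mod}\,T,\prec_\eff)$. Here the usual method of diagrams suffices (compare \cite{ms}). Use sorts $P_0,\dots,P_{2n}$, each with its own copy of $L$, function symbols for the arrows, constants in $P_0$ for the elements of $N$, and constants in $P_{2n}$ for those of $N'$. Let $\Sigma$ say that each sort satisfies $T$, that each arrow is $\eff$-elementary, and that the constants satisfy the $\eff$-diagrams of $N$ and $N'$. Let $\sigma_{(x,y)}$ say that there is a thread from the constant for $x$ to the constant for $y$. A zigzag that links $R$ is a model of $\Sigma_R$. Conversely, a model of $\Sigma_R$ comes with $K$-embeddings $N\to P_0$ and $N'\to P_{2n}$, and composing these with the two end arrows gives a zigzag that links $R$.
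\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Write $p=tp(\ba/M,N)$ and $q=tp(\bb/M,N')$, and let $R=R(M,I)$. Call a subset of $R$ \emph{small} if it has size $<\kappa$. By the L\"owenheim--Skolem axiom, each small set is contained in $R(M_0,I_0)$ for some $M_0$ and $I_0$ as in the hypothesis. So each small set is linked, by Lemma \ref{types}.

One length $n$ works for all small sets. Otherwise, choose for every $n$ a small $R_n$ that is not $n$-linked; then $\bigcup_nR_n$ is small and not linked.

Apply Proposition \ref{theory} with this $n$. Every subset of $\Sigma_R$ of size $<\kappa$ lies in $\Sigma_{R'}$ for a small $R'$, so it is satisfiable. By strong compactness, $\Sigma_R$ is satisfiable. Thus $R$ is linked, and $p=q$ by Lemma \ref{types}.
\end{pf}

\section{Measurable}\label{meas}

Weaker large cardinals give weaker forms of compactness, and these apply to the same theory $\Sigma_R$. If $\kappa$ is measurable, then it is strongly inaccessible, and the union of an increasing $\kappa$-chain of satisfiable $L_{\kappa,\omega}$-theories is satisfiable. (Take an ultraproduct of models of the theories by a nonprincipal $\kappa$-complete ultrafilter on $\kappa$, and use the classical \L o\'s Theorem for $L_{\kappa,\omega}$.) This recovers \cite[Theorem 5.2]{boney}, without amalgamation.

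\begin{theorem}
Suppose $\kappa$ is measurable and $K$ is an AEC essentially below $\kappa$. Let $M=\bigcup_{\alpha<\kappa}M_\alpha$ and $I=\bigcup_{\alpha<\kappa}I_\alpha$ be increasing unions with $M_\alpha\prec M$, and let $p,q\in S^I(M)$. If $p^{I_\alpha}\rest M_\alpha=q^{I_\alpha}\rest M_\alpha$ for all $\alpha<\kappa$, then $p=q$.
\end{theorem}

\begin{pf}
Each $R_\alpha=R(M_\alpha,I_\alpha)$ is linked. Some $n$ works for unboundedly many $\alpha$, and hence for all $\alpha$. For this $n$, the theories $\Sigma_{R_\alpha}$ form an increasing chain of satisfiable theories with union $\Sigma_{R(M,I)}$. So $R(M,I)$ is linked and $p=q$.
\end{pf}

\section{Weakly Compact}\label{wc}

A weakly compact cardinal $\kappa$ is strongly inaccessible and satisfies the compactness theorem for $L_{\kappa,\omega}$-theories of size at most $\kappa$ \cite[\S4]{kanamori}. This recovers \cite[Theorems 6.4 and 6.5]{boney}, again without amalgamation.

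\begin{theorem}
Suppose $\kappa$ is weakly compact and $K$ is an AEC with $LS(K)<\kappa$. Then the conclusion of Theorem \ref{main} holds whenever $\|M\|+|I|\leq\kappa$.
\end{theorem}

\begin{pf}
We may take $N$ and $N'$ of size at most $\kappa$. Then $|D|\leq\kappa$, so $\Sigma_R$ has at most $\kappa$ sentences and at most $\kappa$ letters. The proof of Theorem \ref{main} applies unchanged.
\end{pf}

\section{Conclusion}\label{concl}

For $LS(K)<\kappa$, the original argument needs the Presentation Theorem, \L o\'s' Theorem for $L_{\kappa,\omega}$, its six-part extension to AECs, a local monster model, and a fine ultrafilter. The proof of Theorem \ref{main} replaces these by Lemma \ref{gridlemma} and a count of possible values. Neither membership in $K$ nor $\prec$ has to be axiomatized or shown to be preserved by ultraproducts. For small models they are recorded in a truth table, and for large models they come from direct limits. The separate treatments of measurable and weakly compact cardinals in \cite{boney}, which use elementary embeddings and a coding of $K$ in $V_\kappa$, reduce to the same table.

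We have not revisited the application to categoricity in \cite[\S7]{boney}, which combines tameness with a derivation of amalgamation and the transfer theorems of \cite{gv3,sh394}. A recent preprint \cite{openai} announces a proof of the eventual categoricity conjecture in ZFC. The tameness theorem, by contrast, cannot do without large cardinals. Boney and Unger \cite{bu} show that if $\kappa$ is uncountable, $\mu^\omega<\kappa$ for all $\mu<\kappa$, and every AEC with $LS(K)<\kappa$ is $<\kappa$-tame, then $\kappa$ is almost strongly compact.

\end{document}
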